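# The Query Complexity of Constant Distortion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mechanism sees how each agent ranks the alternatives and may ask each agent for the values of a few of them. Its distortion is the worst-case ratio between the optimal social welfare and the welfare of its choice. How many queries per agent does a deterministic mechanism need to achieve constant distortion? For $m$ alternatives, the known bounds are $\Omega(\log m)$ and $O(\log^2 m)$.

We prove that the answer is $\Theta(\log m)$. More generally, the optimal distortion with $\lambda\le\sqrt m$ queries is $m^{\Theta(1/\lambda)}$. In particular, distortion $1+\varepsilon$ takes $\Theta(\varepsilon^{-1}\log m)$ queries for $m^{-1/3}\le\varepsilon\le1$. We also prove that $O(\log^2 n)$ queries give constant distortion for $n$ agents, however many alternatives there are, and that $\Theta(\log n)$ queries are necessary and sufficient in house allocation. Our main charging argument resembles the one behind popular winning sets.

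## 1 Introduction

A basic task in social choice is to select a good outcome when the agents have numerical values but report only rankings. We consider three versions of this task.

1. *The Election Problem.* There are $n$ agents and $m$ alternatives, and one alternative must be chosen.
2. *The Large Election Problem.* The task is the same, but $m$ may be enormous, as it is when the alternatives are schedules or partitions of the agents. Here we seek guarantees that depend only on $n$.
3. *The House Allocation Problem.* There are $n$ agents and $n$ houses, and a matching must be chosen.

The welfare lost by relying on rankings is measured by the *distortion*, introduced by Procaccia and Rosenschein [14]. Without further information or normalization, no deterministic rule has bounded distortion. At the other extreme, asking for every value gives the optimum but is an unreasonable burden on the agents.

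Amanatidis, Birmpas, Filos-Ratsikas and Voudouris [1] proposed a middle course, in which the mechanism sees the rankings and then asks each agent for a few values. In this paper we determine how many are needed to recover a constant fraction of the optimal welfare. We first describe the model and what is known about it.

### 1.1 The Value Query Model

In an election, agent $i$ has a strict ranking $\succ_i$ of the $m\ge2$ alternatives. She also has a hidden valuation $v_i\ge0$, with $v_i(c)\ge v_i(c')$ whenever $c\succ_i c'$. The *welfare* of an alternative $c$ is $\mathrm{SW}(c)=\sum_i v_i(c)$. In house allocation, the rankings and valuations are over houses, and the welfare of a matching $M$ is $\sum_i v_i(M(i))$.

A *query* reveals one value $v_i(c)$. A mechanism with $\lambda$ queries reads the rankings, makes at most $\lambda$ queries to each agent, and outputs an outcome. Each query may depend on all earlier answers. All mechanisms in this paper are deterministic. A mechanism has *distortion* at most $D$ if the optimal welfare is always at most $D$ times the welfare of its output.

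We write $V_i$ for the value that agent $i$ has for her first choice, and $V=\max_i V_i$. One query per agent reveals these numbers. We assume $V>0$, since otherwise every outcome is optimal.

For elections, Amanatidis et al. [1] obtained constant distortion with $O(\log^2m)$ queries. Their mechanism locates each of $O(\log m)$ value thresholds in each ranking by binary search. They also proved a lower bound of $\Omega(\log m/\log\log m)$ queries, which Caragiannis and Fehrs [4] raised to $\Omega(\log m)$. For house allocation, the corresponding bounds are $O(\log^2 n)$ and $\Omega(\log n/\log\log n)$ [2].

A second line of work fixes the number of queries. Two queries give distortion $O(\sqrt n)$ in house allocation [3]. Ebadian and Shah [9] extended this to $O(\lambda n^{1/\lambda})$ with $\lambda$ queries, and obtained $O(\lambda\min\{n,m\}^{1/\lambda})$ for elections. These bounds are optimal for constant $\lambda$. Because of the factor $\lambda$, however, they never fall below a logarithm. Thus it was left open whether logarithmically many queries can give constant distortion.

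### 1.2 Winning Sets and Our Results

A deterministic mechanism must rule out every rival outcome, including those about which it has asked very little. A similar difficulty arises for popular matchings, where one matching must withstand a vote against every other.

Connor, Langevin, Ndiaye, Totschnig, Vasishta and Vetta [8] overcame that difficulty by defending a small set of matchings. They proved that in house allocation two matchings together withstand every rival, whatever the weights of the agents. Their algorithm works in stages of decreasing weight and hands out each house twice. Each stage has a threshold that bounds the weight a rival can win through any of its houses. The second copies leave a reserve of supporters who are at least that heavy, and this reserve pays for everything the rival gains.

Our accounting is similar, but concerns values that have not been queried. In place of a single outcome we hold a lottery over outcomes. We then place the queries so that any value a rival might be hiding is paid for by a reserve of value already certified. Table 1 summarizes the results.

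**Table 1: Queries per Agent Needed for Constant Distortion**

| Problem | Previous bounds known to us | This paper |
|---|---|---|
| Elections | $\Omega(\log m)$ [4], $O(\log^2m)$ [1] | $\Theta(\log m)$ (Cor. 2.6) |
| Large elections | no upper bound in terms of $n$ alone | $O(\log^2n)$ (Thm. 3.4) |
| House allocation | $\Omega(\log n/\log\log n)$, $O(\log^2n)$ [2] | $\Theta(\log n)$ (Obs. 4.1, Thm. 4.2) |

Our main result is in Section 2. Distortion $5$ is achievable with at most $1+3\log_2(m+1)$ queries, and the optimal distortion with $\lambda\le\sqrt m$ queries is $m^{\Theta(1/\lambda)}$. Section 3 removes the dependence on $m$, although there our bounds are a logarithmic factor apart. Section 4 gives distortion $3n^{1/\lambda}$ in house allocation for every $\lambda$.

### 1.3 Discussion

The closest earlier work is that of Ebadian and Shah [9]. They too query representative sets of outcomes, which they obtain from serial dictatorship with enlarged capacities or from approximately stable committees. They use a new set for each query, and the losses of these sets add up to the factor $\lambda$. In Section 2 we avoid this sum by charging all of an agent's queries against one lottery. In Section 3 we replace the sum by an average.

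We use several existing tools.

- The lottery in Section 2 is updated by exponential weights [12], used as a pessimistic estimator [15].
- The lottery in Section 3 is a weighted, fractional form of a Condorcet winning set [10]. It comes from the stable lotteries of Cheng et al. [6] and the ordinal Lindahl equilibria of Song, Nguyen and Lin [16]; see also [5]. We include its short existence proof.
- The repeated doubling of weights in Section 3 follows Clarkson [7].
- Section 4 uses the standard analysis of greedy weighted matching.

Winning sets of matchings were also studied, independently of [8], by Kavitha, Matuschke and Schmidt-Kraepelin [11]. For a broader account of distortion, see the survey [13].

## 2 The Election Problem

We prove the lower bound in Section 2.1 and the matching upper bound in Section 2.2.

### 2.1 A Lower Bound on the Distortion

It is known that constant distortion requires $\Omega(\log m)$ queries [4]. The following version also covers distortion close to $1$, and its proof carries over to house allocation.

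**Theorem 2.1.** *Let $m\ge4096$ and $1\le\lambda\le\sqrt m$. Every mechanism with $\lambda$ queries has distortion at least $m^{1/(72\lambda)}$, even when $n=m$.*

*Proof.* Let the $m$ rankings be the cyclic shifts of one order, so that each alternative occupies each position exactly once. Put $s=\lceil\sqrt m\rceil$ and $f(j)=1/\max\{j,s\}$. Answer every query about position $j$ with $f(j)$.

When the mechanism stops, mark the following positions in each ranking: those queried, that of the output, and positions $1$ and $s$. Let the true value of position $j$ be $f(q)$, where $q$ is the last marked position with $q\le j$. These values are consistent with the rankings and with all the answers.

Set $\Gamma=\ln((m+1)/s)$. Since $(m+1)/s\ge\sqrt m-1$, we have $\Gamma\ge4$ and $\Gamma\ge\frac13\ln m$. The welfare of the output is
$$F=\sum_{j=1}^m f(j)\le\frac{s-1}{s}+\frac1s+\Gamma\le2\Gamma .$$

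Fix an agent, and let $s=q_1<\dots<q_k$ be her marked positions from $s$ onwards. Put $q_{k+1}=m+1$, $K=\lambda+2$ and $y=\Gamma/K$. Then $k\le K$, and the function $k(e^{\Gamma/k}-1)$ decreases in $k$. By the AM–GM inequality, her values sum to
$$\frac{s-1}{s}+\sum_{t=1}^k\Big(\frac{q_{t+1}}{q_t}-1\Big)\ \ge\ \frac{s-1}{s}+K(e^y-1)\ =:\ T .$$
As $n=m$, some alternative has welfare at least $T$.

We have $T-F\ge K(e^y-1-y)-1/s$. Moreover, $K\le3s$ gives $K(e^y-1-y)\ge\Gamma^2/(2K)\ge2/s$. Hence $T-F\ge\frac12K(e^y-1-y)$. Using $F\le2Ky$, we obtain
$$\frac TF\ \ge\ 1+\frac{e^y-1-y}{4y}\ =\ 1+\sum_{t\ge1}\frac{y^t}{4(t+1)!}\ \ge\ e^{y/8},$$
because $4(t+1)\le8^t$ for $t\ge1$. Finally, $y\ge(\ln m)/(9\lambda)$. ∎

### 2.2 An Upper Bound on the Distortion

We begin with some notation. When dealing with agent $i$, we identify the alternatives with their positions $1,\dots,m$ in her ranking. We append a dummy position $m+1$ of value $0$ and regard it as queried. Position $1$ is always queried.

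A *gap* is a pair $(a,b)$ of consecutive queried positions. Its *interior* consists of the positions strictly between $a$ and $b$. Its *drop* is $\Delta(a,b)=v_i(a)-v_i(b)$.

For $j$ in the interior of $(a,b)$, set $u_i(j)=v_i(a)$ and $\ell_i(j)=v_i(b)$. For a queried position $j$, set $u_i(j)=\ell_i(j)=v_i(j)$. Thus $\ell_i\le v_i\le u_i$.

Given a lottery $p$ over the alternatives, the *mass* $p(a,b)$ of a gap is the probability of its interior. The *reserve* at position $j$ is
$$R(j)=\tfrac1m+p(1)+\dots+p(j).$$
A *median* of a gap is an interior position that splits it into two gaps, each of at most half the mass. Every gap with nonempty interior has a median.

Algorithm 1 visits the agents one at a time. Its lottery favours the alternatives whose upper bounds are least justified by their lower bounds. A coarse pass cuts the current ranking into stages of decreasing value, each of small mass relative to the reserve above it. A fine pass then bisects the gaps with large drops.

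> **Algorithm 1: Elections, with parameter $B>0$**
>
> 1. Query the first choice of each agent. Set $\eta=\dfrac{\ln m}{B(1+B)V}$, and set $G(c)=0$ for all $c$.
> 2. For $i=1,\dots,n$:
>    - (a) Let $p(c)$ be proportional to $e^{\eta G(c)}$.
>    - (b) *Coarse pass.* Set $a=1$. While some position $j\le m$ has $R(j)>(1+B/2)R(a)$, query the least such $j$ and set $a=j$. Give every resulting gap depth $0$.
>    - (c) *Fine pass.* While some gap with nonempty interior, depth $d$ and drop $\Delta$ satisfies $(1+B)\eta\Delta>(d+1)\ln2$, query a median of that gap. Give the two new gaps depth $d+1$.
>    - (d) Add $u_i(c)-(1+B)\ell_i(c)$ to $G(c)$, for every $c$.
> 3. Output an alternative that maximizes $\sum_i\ell_i(c)$.

The analysis rests on three claims, each about a single agent $i$. The first shows that every final gap is small compared with its reserve.

**Claim 2.2.** *After the fine pass, every gap satisfies $p(a,b)\le B\,e^{-(1+B)\eta\Delta(a,b)}R(a)$.*

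*Proof.* After the coarse pass, every gap has $p(a,b)=R(b-1)-R(a)\le\frac B2R(a)$. Each split at least halves the mass, and $R$ is nondecreasing. So a gap of depth $d$ has $p(a,b)\le2^{-(d+1)}B\,R(a)$. A final gap either has mass $0$, or has nonempty interior and therefore satisfies $2^{-(d+1)}\le e^{-(1+B)\eta\Delta(a,b)}$. ∎

The second claim bounds the number of queries. The point is that a deep search requires a large drop, and the drops of disjoint gaps sum to at most $V$.

**Claim 2.3.** *Agent $i$ answers at most $1+\dfrac{\ln(m+1)}{\ln(1+B/2)}+\dfrac{\log_2m}{B}$ queries.*

*Proof.* The reserve lies between $1/m$ and $1+1/m$. Each query of the coarse pass multiplies $R(a)$ by more than $1+B/2$. Together with the query in line 1, this accounts for the first two terms.

The gaps split during the fine pass form a rooted forest, with one node for each query. A leaf of depth $d$ lies on a path of $d+1$ nodes from its root. Since that leaf was split, its drop satisfies $d+1<(1+B)\eta\Delta/\ln2$. Distinct leaves do not overlap, so their drops sum to at most $V_i\le V$. Every node lies on the path to some leaf. Hence the number of nodes is at most $(1+B)\eta V/\ln2=(\log_2m)/B$. ∎

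The third claim is the charging argument. It shows that the reserve pays for all the value that could be hidden in the gaps.

**Claim 2.4.** *We have $\displaystyle\sum_{j=1}^m p(j)\,e^{\eta\,(u_i(j)-(1+B)\ell_i(j))}\le1+\eta BV_i/m$.*

*Proof.* Let $\psi(z)=e^{-\eta Bz}$. The left side equals
$$\sum_jp(j)\,\psi(\ell_i(j))\ +\sum_{\text{gaps }(a,b)}p(a,b)\,\big(e^{\eta\Delta(a,b)}-1\big)\,\psi(v_i(b)).\tag{1}$$
Fix a gap and put $x=\eta\Delta(a,b)\ge0$. By Claim 2.2, and the inequalities $1-e^{-x}\le x$ and $Bx\le e^{Bx}-1$,
$$p(a,b)(e^x-1)\ \le\ R(a)\,Be^{-Bx}(1-e^{-x})\ \le\ R(a)\,Bx\,e^{-Bx}\ \le\ R(a)\,(1-e^{-Bx}).$$
Also $e^{-Bx}\psi(v_i(b))=\psi(v_i(a))$. So the second sum in (1) is at most
$$\sum_{\text{gaps }(a,b)}R(a)\,\big(\psi(v_i(b))-\psi(v_i(a))\big).\tag{2}$$

Now expand $R(a)$ in (2). The term $p(j)$ occurs for exactly the gaps with $a\ge j$. These gaps run from the first queried position at or after $j$, whose value is $\ell_i(j)$, to the dummy position. So the coefficient of $p(j)$ telescopes to $1-\psi(\ell_i(j))$. In the same way, the coefficient of $1/m$ is $1-\psi(V_i)\le\eta BV_i$. Adding the first sum in (1) gives at most $\sum_jp(j)+\eta BV_i/m$. ∎

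These claims yield our main theorem.

**Theorem 2.5.** *For every $B>0$, Algorithm 1 has distortion at most $1+3B+B^2$. It makes at most $1+\frac{\ln(m+1)}{\ln(1+B/2)}+\frac{\log_2m}{B}$ queries to each agent.*

*Proof.* The query bound is Claim 2.3. For the distortion, consider the potential $\sum_ce^{\eta G(c)}$, which starts at $m$. By the choice of $p$ and Claim 2.4, agent $i$ multiplies it by at most $e^{\eta BV_i/m}$. So, at the end, every alternative $c$ satisfies
$$\sum_iu_i(c)-(1+B)\sum_i\ell_i(c)=G(c)\le\frac{\ln m}{\eta}+\frac Bm\sum_iV_i=B(1+B)V+\frac Bm\sum_iV_i.\tag{3}$$

Let $\Lambda=\max_c\sum_i\ell_i(c)$. The output has welfare at least $\Lambda$. Every first choice was queried, so $V\le\Lambda$ and $\sum_iV_i\le\sum_c\sum_i\ell_i(c)\le m\Lambda$. Therefore (3) gives
$$\mathrm{SW}(c)\le\sum_iu_i(c)\le\big((1+B)+B(1+B)+B\big)\Lambda=(1+3B+B^2)\Lambda.\qquad∎$$

**Corollary 2.6.** *Distortion $5$ is achievable with at most $1+3\log_2(m+1)$ queries. For $m\ge4096$ and $1\le\lambda\le\sqrt m$, the optimal distortion with $\lambda$ queries is $m^{\Theta(1/\lambda)}$. In particular, constant distortion takes $\Theta(\log m)$ queries, and distortion $1+\varepsilon$ takes $\Theta(\varepsilon^{-1}\log m)$ queries for $m^{-1/3}\le\varepsilon\le1$.*

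*Proof.* Take $B=1$ for the first statement, and $B=\varepsilon/4$ for distortion $1+\varepsilon$.

For $\lambda\ge2$, define $B$ by $1+B/2=(m+1)^{2/(\lambda-1)}$. Then $B\ge2\ln(1+B/2)=4\ln(m+1)/(\lambda-1)$. So each of the last two terms of the query bound is at most $(\lambda-1)/2$. The distortion is at most
$$1+3B+B^2\le(1+B/2)^6=(m+1)^{12/(\lambda-1)}.$$
For $\lambda=1$, query the first choices and output the alternative that receives the greatest total value from them. Its welfare is at least $\frac1m\sum_iV_i$, so the distortion is at most $m$.

The lower bounds follow from Theorem 2.1. For the last one, note that $\sqrt m=\Omega(\varepsilon^{-1}\log m)$ in the stated range. ∎

## 3 The Large Election Problem

The instances of Theorem 2.1 have $n=m$. So they also give a lower bound in terms of $n$.

**Observation 3.1.** *Constant distortion requires $\Omega(\log n)$ queries.*

When $m$ is exponential in $n$, the bound of Theorem 2.5 is weak. By comparison, the two matchings of [8] withstand exponentially many rivals for any choice of weights. The next claim provides an analogue for arbitrary elections. As noted in Section 1.3, it is a version of a known equilibrium theorem [16].

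**Claim 3.2.** *Suppose each voter $j$ in a finite set has a ranking $\succ_j$, a weight $w_j\ge0$ and a quota $q_j\in(0,1]$. Then there is a lottery $p$, and an alternative $\pi_j$ for each voter, such that:*

1. *$p(\{c:c\succeq_j\pi_j\})\ge q_j$ for every voter $j$;*
2. *$\sum_{j:\,c\succ_j\pi_j}w_j\le\sum_jw_jq_j$ for every alternative $c$.*

*Proof.* For a lottery $p$, write $P_j(c)=p(\{c':c'\succeq_jc\})$. Let $Y_j(p)$ be the set of vectors $y\in[0,1]^m$ such that $\sum_cp(c)y(c)\le q_j$, and $y(c)=1$ whenever $P_j(c)<q_j$. This set is convex. It contains the indicator of $\{c:P_j(c)<q_j\}$, and the map $p\mapsto Y_j(p)$ has a closed graph.

Send $(p,(y_j)_j)$ to the set of all $(p',(y'_j)_j)$ such that $y'_j\in Y_j(p)$ for every $j$, and $p'$ maximizes $\sum_cp'(c)\sum_jw_jy_j(c)$ over lotteries. This correspondence has nonempty convex values and a closed graph. By Kakutani's theorem it has a fixed point. At that point, every $c$ satisfies
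$$\sum_jw_jy_j(c)\ \le\ \sum_{c'}p(c')\sum_jw_jy_j(c')\ \le\ \sum_jw_jq_j .$$
Let $\pi_j$ be the highest alternative in $\succ_j$ with $P_j(\pi_j)\ge q_j$. Then $y_j(c)=1$ for every $c\succ_j\pi_j$, and both properties follow. ∎

To use the claim, we replace each agent by several weighted voters. Assume $n\ge2$ and let $L=\lceil\log_2n\rceil$. For each agent $i$ and each $t\in\{0,\dots,L\}$, create a voter $j=(i,t)$ with ranking $\succ_i$ and weight $w_j=V/2^t$. There are $N=n(L+1)$ voters.

Voter $j$ *approves* $c$ if $v_i(c)\ge w_j$. Let $A(c)$ be the total weight of the voters who approve $c$. The voters of agent $i$ contribute at most $2v_i(c)$ to $A(c)$. They contribute at least $v_i(c)/2$, unless $v_i(c)<V/2^L\le V/n$. Hence
$$A(c)\le2\,\mathrm{SW}(c)\qquad\text{and}\qquad\mathrm{SW}(c)\le2A(c)+V.\tag{4}$$

The approval of $c$ by $j=(i,t)$ is *certified* once agent $i$ has reported a value of at least $w_j$ for some $c'$ with $c\succeq_ic'$. The *score* of $c$ is the total weight of its certified approvals. It is at most $A(c)$.

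> **Algorithm 2: Large elections**
>
> 1. Query the first choice of each agent. Give each voter a multiplier $\omega_j=1$, and set $r=\lceil4\log_2N\rceil$.
> 2. Repeat until $r$ rounds have been counted:
>    - (a) Let $W$ be the highest score. Give voter $j$ the budget $b_j=12W\omega_j/\sum_{j'}\omega_{j'}$.
>    - (b) Apply Claim 3.2 to the voters with $w_j>b_j$, using quotas $q_j=b_j/w_j$. For each such voter $j=(i,t)$, query $v_i(\pi_j)$. She *succeeds* if she approves $\pi_j$.
>    - (c) If the highest score is still at most $2W$, count the round and double $\omega_j$ for each voter who succeeded.
> 3. Output an alternative of highest score.

The budget is large compared with the value that can be certified in a counted round. Consequently, no voter succeeds often.

**Claim 3.3.** *Each voter succeeds in at most $r/2$ counted rounds.*

*Proof.* Consider a counted round. A successful voter $j$ has certified approval for every $c\succeq_j\pi_j$, and these alternatives have probability at least $q_j$ under $p$. So she adds at least $w_jq_j=b_j$ to the expected score under $p$. That expectation is at most $2W$, whereas the budgets sum to $12W$. Hence the successful voters hold at most one sixth of $\sum_j\omega_j$, and this sum grows by a factor of at most $7/6$.

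If a voter succeeds in $h$ counted rounds, then $2^h\le N(7/6)^r$. Since $\log_2(7/6)<1/4$, we get $h\le\log_2N+r/4\le r/2$. ∎

**Theorem 3.4.** *Algorithm 2 has distortion at most $98$. It makes $O(\log^2n)$ queries to each agent, for any number of alternatives.*

*Proof.* After line 1 the highest score is at least $V$, and it never decreases or exceeds $2nV$. Each uncounted round more than doubles it. So there are at most $r+\log_2(2n)$ rounds, each with at most $L+1$ queries per agent.

Let $W^*$ be the final highest score. Fix an alternative $c$ and a counted round, and take a voter $j$ who approves $c$ but does not succeed. Either $w_j\le b_j$, or she does not approve $\pi_j$, in which case $c\succ_j\pi_j$. By Claim 3.2, the voters of the second kind have total weight at most $\sum_{j:\,w_j>b_j}b_j$. So the two kinds together have weight at most $\sum_jb_j\le12W^*$.

Sum this bound over the $r$ counted rounds. By Claim 3.3, each voter who approves $c$ appears at least $r/2$ times. Thus $A(c)\le24W^*$, and (4) gives
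$$\mathrm{SW}(c)\le48W^*+V\le49W^*.$$
Again by (4), the output has welfare at least $W^*/2$. ∎

## 4 The House Allocation Problem

We finish with house allocation. The lower bound uses the adversary of Section 2.1.

**Observation 4.1.** *Let $n\ge4096$ and $1\le\lambda\le\sqrt n$. Every house allocation mechanism with $\lambda$ queries has distortion at least $n^{1/(72\lambda)}$.*

*Proof.* Give all agents the same ranking. Answer the queries and define the values as in Theorem 2.1, with $m=n$, marking for each agent the position of the house she receives. The output uses each position at most once, so its welfare is at most $F$. Each agent's values sum to at least $T$, so a uniformly random perfect matching has expected welfare at least $T$. The bound on $T/F$ is unchanged. ∎

The upper bound is elementary, because here the stages combine into a single matching. As in [8], each stage has a threshold that bounds what a rival can gain from it. A constant-factor loss in value takes the place of the second copy of each house.

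> **Algorithm 3: House allocation with $\lambda$ queries**
>
> 1. Query the first choice of each agent. Set $B=n^{1/\lambda}$ and $\theta_t=V/B^t$.
> 2. *Stage $0$.* Match one agent with $V_i=V$ to her first choice.
> 3. *Stages $t=1,\dots,\lambda-1$.* Take the unmatched agents in turn. Query each about her favourite unallocated house, and give it to her if its value is at least $\theta_t$.
> 4. Complete the matching arbitrarily.

**Theorem 4.2.** *Algorithm 3 makes at most $\lambda$ queries to each agent and has distortion at most $3n^{1/\lambda}$. In particular, $\lceil\log_2n\rceil$ queries give distortion $6$.*

*Proof.* Each agent is queried once in line 1 and at most once in each of stages $1,\dots,\lambda-1$. Let $S\ge V$ be the total value of the pairs matched in lines 2 and 3.

Take a pair $(i,h)$ of an optimal matching. If both $i$ and $h$ are unmatched after stage $t$, then $v_i(h)\le\theta_t$. For $t=0$ this is the definition of $V$. For $t\ge1$, it holds because $h$ was available when $i$ reported a value below $\theta_t$ for her favourite available house.

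Suppose $i$ or $h$ is first matched in stage $t$, by a pair $e$. The value of $e$ is at least $\theta_t$. If $t=0$, then $v_i(h)\le\theta_0$. If $t\ge1$, then $v_i(h)\le\theta_{t-1}=B\theta_t$. In both cases we charge $(i,h)$ to $e$. Each $e$ is charged at most twice, so the charged pairs have total value at most $2BS$.

Each remaining optimal pair has value at most $\theta_{\lambda-1}=BV/n$, so together they have value at most $BV\le BS$. The optimum is therefore at most $3BS$. ∎

## 5 Conclusion

We showed that constant distortion takes $\Theta(\log m)$ value queries per agent in elections and $\Theta(\log n)$ in house allocation. For elections we determined the whole trade-off up to $\sqrt m$ queries, apart from the constant in the exponent.

Two questions remain open. For large elections, the number of queries needed lies between $\Omega(\log n)$ and $O(\log^2n)$. For house allocation, we do not know whether $O(\varepsilon^{-1}\log n)$ queries suffice for distortion $1+\varepsilon$.

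## References

[1] G. Amanatidis, G. Birmpas, A. Filos-Ratsikas and A. A. Voudouris. Peeking behind the ordinal curtain: Improving distortion via cardinal queries. *Artificial Intelligence*, 296, 2021.

[2] G. Amanatidis, G. Birmpas, A. Filos-Ratsikas and A. A. Voudouris. A few queries go a long way: Information-distortion tradeoffs in matching. *Journal of Artificial Intelligence Research*, 74, 2022.

[3] G. Amanatidis, G. Birmpas, A. Filos-Ratsikas and A. A. Voudouris. Don't roll the dice, ask twice: The two-query distortion of matching problems and beyond. *NeurIPS*, 2022.

[4] I. Caragiannis and K. Fehrs. Beyond the worst case: Distortion in impartial culture electorates. *WINE*, 2024.

[5] M. Charikar, P. Ramakrishnan and K. Wang. An exposition of five candidates suffice for a majority. arXiv:2606.14666, 2026.

[6] Y. Cheng, Z. Jiang, K. Munagala and K. Wang. Group fairness in committee selection. *ACM Transactions on Economics and Computation*, 8(4), 2020.

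[7] K. L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. *Journal of the ACM*, 42(2), 1995.

[8] F. Connor, L.-R. Langevin, N. Ndiaye, A. Totschnig, R. Vasishta and A. Vetta. The popular dimension of matchings. arXiv preprint, 2025.

[9] S. Ebadian and N. Shah. Every bit helps: Achieving the optimal distortion with a few queries. *AAAI*, 2025.

[10] E. Elkind, J. Lang and A. Saffidine. Condorcet winning sets. *Social Choice and Welfare*, 44(3), 2015.

[11] T. Kavitha, J. Matuschke and U. Schmidt-Kraepelin. Condorcet dimension and Pareto optimality for matchings and beyond. arXiv:2602.16289, 2026.

[12] N. Littlestone and M. K. Warmuth. The weighted majority algorithm. *Information and Computation*, 108(2), 1994.

[13] E. Anshelevich, A. Filos-Ratsikas, N. Shah and A. A. Voudouris. Distortion in social choice problems: The first 15 years and beyond. *IJCAI*, 2021.

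[14] A. D. Procaccia and J. S. Rosenschein. The distortion of cardinal preferences in voting. *Cooperative Information Agents*, 2006.

[15] P. Raghavan. Probabilistic construction of deterministic algorithms: Approximating packing integer programs. *Journal of Computer and System Sciences*, 37(2), 1988.

[16] H. Song, T. Nguyen and Y.-S. Lin. A few good choices. *SODA*, 2026.
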